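\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}

\title{On the cost of determinizing a random automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the subset construction blows up on sparse random automata over a fixed alphabet of $k\ge2$ letters. Let each transition of an $n$-state nondeterministic automaton be present with probability $r/n$. For every constant $r\ne1$, the subset automaton has polynomial size with high probability. For $r=1$, even the minimal deterministic automaton has stretched exponential size, with probability tending to an explicit constant $\nu_k$. We also prove that one random transition added to a random deterministic automaton raises its state complexity to at least $2^{\sqrt n/\mathrm{polylog}\,n}$ with limiting probability $\nu_k$. This probability is best possible.

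\smallskip\noindent\textbf{Keywords:} random automata, subset construction, state complexity, synchronization
\end{abstract}

\section{Determinization}

Let $\A$ be a nondeterministic finite automaton with state set $Q$ and alphabet $\Sigma$. For $X\subseteq Q$ and a word $w$, we write $X.w$ for the set of ends of the paths that start in $X$ and are labelled by $w$. The \emph{subset automaton} of $\A$ has as its states the sets $I.w$, where $I$ is the set of initial states. The \emph{state complexity} of $\A$ is the number of states of the smallest equivalent deterministic automaton, so it is at most the size of the subset automaton. Both can be exponential: the language $\{a,b\}^*a\{a,b\}^{n-2}$ is accepted with $n$ states, and its minimal deterministic automaton has $2^{n-1}$ states.

Random automata with many transitions do not behave in this way. Baburin and Cotterell~\cite{BC} proved a polynomial bound when a constant fraction of all possible transitions is present. The interesting case is the sparse one.

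\begin{problem}
Is the state complexity of a random automaton with $n$ states and $O(n)$ transitions typically polynomial in $n$?
\end{problem}

We answer this question for two models. In the first, every letter acts as a random digraph with about $rn$ edges. Determinization at varying density was studied experimentally by Leslie~\cite{Les} and by Tabakov and Vardi~\cite{TV}, who observed a peak near $r=1.25$ and whose model became a standard benchmark. The critical density $r=1$ is singled out as a natural case in~\cite{CDKN}. To our knowledge, neither a polynomial bound for a constant $r>1$ nor a super-polynomial bound for any $r$ was known. We show that the blow-up occurs at $r=1$ and at no other constant density.

In the second model, due to Carayol, Duchon, Koechlin and Nicaud~\cite{CDKN}, a single random transition is added to a random deterministic automaton. They proved that for every $d$ the state complexity exceeds $n^d$ with probability at least some $c_d>0$. This leaves open whether $c_d$ must tend to zero, and hence whether any one super-polynomial bound holds with non-vanishing probability. We show that a stretched exponential bound holds in almost all cases in which the added transition can be used at all.

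Our treatment of the second model draws on Berlinkov's proof~\cite{Ber} that random automata are synchronizing. He synchronizes the big clusters of a letter all together and shows that the small ones contain too few states to matter. The first part rests on \emph{stable pairs}~\cite{Kari}, which remain mergeable whatever word is applied first. They are propagated along unrevealed transitions, where each collision with an earlier state costs a factor of about $1/n$. We use a form of stability for long tuples in Section~\ref{sec:added}. The division into big and small in Section~\ref{sec:upper} and the counting of collisions throughout resemble steps of his proof.

\section{The size of the subset automaton}

Let $Q=\{1,\dots,n\}$, and let $\Sigma$ be a fixed alphabet of $k\ge2$ letters containing $a$ and $b$. We put $\lambda=\lceil\ln^2n\rceil$. The notation $\tO$ hides a fixed power of $\ln n$, and \emph{whp} means with probability $1-o(1)$. All inequalities are claimed for large $n$. The $t$-th letter of a word $w$ is $w_t$, and $w=w_{\le t}w_{>t}$. Let $\nu_k$ be the positive root of $\nu=1-e^{-k\nu}$, so $\nu_2\approx0.7968$.

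In the automaton $\N(n,r)$, every triple in $Q\times\Sigma\times Q$ is a transition with probability $r/n$ and every state is final with probability $f$, all independently. The initial state is $1$.

\begin{theorem}\label{th:main}
Let $r>0$ and $0<f\le1$ be constants.
\begin{enumerate}
\item[(a)] Let $r\ne1$. For every $D$ there is $C$ such that, with probability at least $1-n^{-D}$, the subset automaton of $\N(n,r)$ has at most $n^C$ states. This holds simultaneously for all choices of the initial set.
\item[(b)] The subset automaton of $\N(n,1)$ has $\exp(O(n^{4/5}))$ states whp. The state complexity of $\N(n,1)$ is $\exp(\Omega(n^{1/40}))$ with probability $\nu_k+o(1)$, and it is at most $n$ with probability $1-\nu_k+o(1)$.
\end{enumerate}
\end{theorem}

With probability $\Omega(n^{-k/2})$, every letter has exactly $\lceil rn\rceil$ transitions. So (a) also holds when the number of transitions is prescribed, as in~\cite{TV}. In particular, for $r\ne1$ the textbook algorithms for universality, inclusion, equivalence and minimal determinization run in polynomial time whp on these benchmarks.

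For the second model, choose the states $x.c$, for $x\in Q$ and $c\in\Sigma$, independently and uniformly. Choose three more independent uniform states $q_0,p,q$. Make $q_0$ initial, add the transition $(p,a,q)$, and make each state final independently with probability $f=f(n)$.

\begin{theorem}\label{th:added}
There is a constant $C$ such that, if $f(1-f)\ge n^{-2/3}$, the state complexity of this automaton is at least $2^{\sqrt n/\ln^Cn}$ with probability $\nu_k+o(1)$. It is at most $n$ with probability $1-\nu_k+o(1)$.
\end{theorem}

The condition on $f$ includes the range $f,1-f=\Omega(n^{-1/2})$ treated in~\cite{CDKN}.

\subsection{Explorations and Branching Processes}

A \emph{query} reveals the $c$-successors, or the $c$-predecessors, of one state. A state is \emph{seen} once it has been queried or found. A \emph{collision} occurs when a newly revealed transition leads the exploration to a state already seen. Suppose that $m$ states of $\N(n,r)$ have been seen. Then a new query causes a collision with probability $O(m/n)$, and the number of unseen states it finds is within total variation distance $O(m/n)$ of the Poisson law with mean $r$. This gives the following coupling.
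\begin{itemize}
\item[(E)] Until it has seen $m$ states, an exploration agrees, except with probability $O(m^2/n)$, with one that has no collisions and receives independent Poisson$(r)$ answers.
\end{itemize}
The same holds, with $r=1$, for predecessor queries in a random deterministic automaton.

Let $\zeta_t$ be the generation sizes of a Galton--Watson process with one ancestor and Poisson$(\mu)$ offspring. We use these classical facts; see~\cite{AN}.
\begin{itemize}
\item[(G1)] If $\mu>1$, the extinction probability $\eta$ is the root in $(0,1)$ of $\eta=e^{\mu(\eta-1)}$, and $\mu\eta<1$. Almost surely on survival, $\zeta_t/\mu^t$ has a positive limit.
\item[(G2)] If $\mu=1$, then $\zeta_t$ is a martingale with variance $t$. Moreover $\frac1{t+1}\le\Pr(\zeta_t>0)\le\frac2t$, $\Pr(\zeta_t\ge t)=\Omega(1/t)$ and $\Pr(\sum_i\zeta_i\ge t^2)=O(1/t)$.
\end{itemize}
Explore backwards from a state $y$ and apply (E) with $m=|w|^2$, together with (G2). Both in $\N(n,1)$ and in a random deterministic automaton, we get
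\begin{equation}\label{eq:image}
\Pr(y\in Q.w)=O(1/|w|)\qquad\text{for }1\le|w|\le n^{1/5}.
\end{equation}

\section{Big States and the Upper Bound}\label{sec:upper}

Let $r\ne1$. If $r<1$, put $\sigma=1$. If $r>1$, fix $\sigma$ with $\eta<\sigma<1/r$, where $\eta$ is given by (G1) for $\mu=r$. In both cases $\theta=r\sigma<1$. Fix a multiple $T=\Theta(\ln n)$ of $10$ such that $\theta^{T/10}\le n^{-2}$ and, if $r>1$, also $r^{T/2}\ge n$.

Let $u$ be a word of length $L=6T+1$. For $r>1$, a state $x$ is \emph{big} if the sets $x.u_{\le t}$, $t\le2T$, together contain more than $\lambda^2$ states. Otherwise it is \emph{small}. For $r<1$ we call all states small. Let $M(u)$ be the set of states occupied at time $T/2$ by the paths that start at a small state and are labelled by $u_{\le T}$. Reversing the word and all transitions, we define in the same way the \emph{co-big} states and a set $M'(u)$. The reversed automaton has the same distribution as the original one.

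The first lemma says that $u$ synchronizes the big states as far as co-big targets are concerned. The second says that everything else passes through a narrow bottleneck.

\begin{lemma}\label{lem:big}
For each $u$, with probability $1-n^{-\omega(1)}$ we have $y\in x.u$ for all big $x$ and all co-big $y$.
\end{lemma}

\begin{lemma}\label{lem:small}
For every $D$ there is $C_1$ such that $\Pr(|M(u)|>C_1\ln n)\le n^{-D}$ for each $u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
There are $k^L=n^{O(1)}$ words $u$. So we may assume that the conclusion of Lemma~\ref{lem:big} holds for all of them, and that all sets $M(u)$ and $M'(u)$ have at most $C_1\ln n$ elements. For any $X\subseteq Q$, the set $X.u$ is then the union of three sets:
\begin{itemize}
\item the set of all co-big states, if $X$ contains a big state;
\item $(X.u_{\le T/2}\cap M(u)).u_{>T/2}$;
\item $(X.u_{\le L-T/2}\cap M'(u)).u_{>L-T/2}$.
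\end{itemize}
Indeed, all three are contained in $X.u$. The second contains the ends of all paths from small states of $X$, and the third contains every element of $X.u$ that is not co-big.

Hence, for a fixed $u$, the set $X.u$ takes at most $2^{1+2C_1\ln n}$ values. Every word of length at least $L$ ends with some $u$, so the subset automaton has at most $k^L(1+2^{1+2C_1\ln n})$ states.
\end{proof}

\subsection{Connecting the Big States}

\begin{proof}[Proof of Lemma~\ref{lem:big}]
Let $r>1$, and fix $x$ and $y$. Explore from $x$ along $u_{\le2T}$, examining one triple at a time. Stop as soon as $\lambda$ states not met before have been found at one and the same time. If $x$ is big this happens, because $1+2T\lambda\le\lambda^2$. Do the same backwards from $y$. We now have two \emph{frontiers} of $\lambda$ states each, and $\tO(1)$ states have been seen. No triple from the forward frontier to an unseen state has been examined, nor any triple from an unseen state to the backward frontier.

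Advance the forward frontier along $u$ up to time $3T$, using unseen states only and keeping at most $\lceil n^{0.6}\rceil$ of them at each time. A frontier of size $m$ has a binomial number of unseen successors, with mean $(r-o(1))m$. By Chernoff's bound, this number is at least $\sqrt r\,m$ except with probability $e^{-\Omega(\lambda)}$. At least $T$ such steps are made, so the last frontier has $\lceil n^{0.6}\rceil$ states. Next advance the backward frontier in the same way, down to time $3T+1$.

No triple from the last forward frontier to the last backward frontier has been examined. So one of those with letter $u_{3T+1}$ is a transition, except with probability at most $\exp(-rn^{0.2})$. A union bound over $x$ and $y$ finishes the proof.
\end{proof}

\subsection{Counting the Paths from Small States}

A \emph{pattern} consists of $V\le\lambda$ states, each marked with a time in $\{0,\dots,T\}$, and of $E$ triples between these states. It \emph{occurs} if these triples are transitions and every state marked $t$ lies in $x.u_{\le t}$ for some small $x$. Its \emph{weight} is $(r/n)^E\sigma^V$.

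\begin{lemma}\label{lem:weight}
The probability that a pattern occurs is at most its weight.
\end{lemma}
\begin{proof}
This is clear for $r<1$. Let $r>1$ and condition on the presence of the $E$ transitions. Treat the states of the pattern in turn. From a state marked $t$, search along the letters $u_{t+1},\dots,u_{t+T}$. Examine only triples whose target is outside the pattern and has not been found before. Call the search successful if it finds more than $\lambda^2$ states. After a successful search the pattern cannot occur.

As long as all searches have failed, only $\tO(1)$ states have been seen. By (E) and (G1), the next search then fails with conditional probability at most $\eta+o(1)\le\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We cover $M(u)$ first by cycles and then by a bounded number of paths.

\emph{Cycles.} A simple cycle of length $m\le T/10$ with a distinguished state $z$ is \emph{eligible} if its label, read from $z$, is $u_{T/2+1}\cdots u_{T/2+m}$, and $z\in x.u_{\le T/2}$ for some small $x$. With marks $T/2,\dots,T/2+m-1$, such a cycle is an occurring pattern. The candidates of length $m$ have total weight at most $\theta^m$. So the families of disjoint candidates whose total length is at least $K$ have total weight at most
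\begin{equation}\label{eq:cycles}
\theta^{K/2}\sum_{i\ge0}\frac1{i!}\Bigl(\sum_{m\ge1}\theta^{m/2}\Bigr)^i=O(\theta^{K/2}).
\end{equation}
Let $H_0$ be a maximal family of disjoint eligible cycles. If it has at least $K$ states, some subfamily has between $K$ and $K+T$ states. By \eqref{eq:cycles} and Lemma~\ref{lem:weight}, for a suitable $K=O(\ln n)$ the pattern $H_0$ has fewer than $K$ states, except with probability $n^{-D}/2$.

\emph{Paths.} Put $s=\lceil D\rceil+1$ and suppose that $|M(u)|>K+s(T+1)$. Then we can extend $H_0$ successively $s$ times, each time by a path that starts at a small state, is labelled by $u_{\le T}$, and has its middle state outside the current pattern $H$. We claim that the possible extensions of a given $H$ multiply its weight by $\tO(1/n)$ in total.

Follow the path and add its transitions and states to the pattern, marking each new state with the current time. A step is \emph{new} if its transition is not yet in the pattern. A new step is a collision if its end is already in the pattern. After a step to a new state, the next step is new as well. So the new steps split into \emph{runs}, each ending with a collision or at time $T$.

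The extended pattern is determined by the first state, the first time, the length and the later states of each run. We sum over these data. Each run contributes a factor $\tO(1)$, each collision a factor $\tO(1/n)$, and each step to a new state a factor at most $n\cdot(r/n)\sigma=\theta$. If the path starts outside $H$, there is one more factor, at most $n$. Put $\iota=1$ in that case and $\iota=0$ otherwise. The extensions with $c$ collisions and at least $v$ steps to new states thus contribute at most
\[
\tO(1)^{c+1}\,n^{\iota-c}\,\theta^{v}.
\]
Those with $c>\iota$, and those with at least $T/10$ steps to new states, contribute $\tO(1/n)$ altogether.

No other extension is possible. If $c=0$, the path visits only new states from its middle onwards, so it makes at least $T/2$ steps to new states. Now let $c=\iota=1$, with fewer than $T/10$ steps to new states. The first run ends with the collision by time $T/10$, and no further step is new until time $9T/10$. If the collision leads into $H$, the middle state lies in $H$, which is excluded. Otherwise the collision closes a cycle disjoint from $H$, and the path goes round this cycle until time $9T/10$. The cycle is eligible, contrary to the maximality of $H_0$. This proves the claim.

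By \eqref{eq:cycles} with $K=0$, the choices of $H_0$ have total weight $O(1)$. So $s$ successive extensions exist with probability $\tO(n^{-s})\le n^{-D}/2$.
\end{proof}

\subsection{The Upper Bound at Density One}

\begin{lemma}\label{lem:critupper}
The subset automaton of $\N(n,1)$ has $\exp(O(n^{4/5}))$ states whp.
\end{lemma}
\begin{proof}
Fix a word $w$ of length $m=\lfloor n^{1/5}\rfloor$, and draw the paths labelled by $w$ in the layered graph on $Q\times\{0,\dots,m\}$. Let $\kappa$ be the largest number of vertex-disjoint paths from the first layer to the last. By Menger's theorem, $\kappa$ vertices separate these layers. The set $X.w$ is determined by which of them are reached from $X$, so it takes at most $2^\kappa$ values.

Put $\pi=\Pr(1\in Q.w)$, $s=2m$ and $K=\max(2kn\pi,2sm^2)$. By \eqref{eq:image}, $K=O(n^{4/5})$. Among vertex-disjoint paths, each transition is used by at most $m$, so each path shares a transition with at most $m^2$. If $\kappa\ge K$, there are therefore at least $(K/2)^s$ sequences $(y_1,\dots,y_s)$ for which the events $y_i\in Q.w$ are witnessed by pairwise disjoint sets of transitions. By the van den Berg--Kesten inequality~\cite{BK}, increasing events have disjoint witnesses with probability at most the product of their probabilities. Hence $\Pr(\kappa\ge K)\le(2n\pi/K)^s\le k^{-2m}$.

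So whp $\kappa<K$ for all $k^m$ words, and the subset automaton has at most $k^m(1+2^K)$ states.
\end{proof}

\section{The Lower Bound at Density One}

In this section $r=1$ and $\ell=\lfloor n^{1/40}\rfloor$. We first reach a large set of states and apply a random word to it. We then show that the resulting set reveals the letters of the word (Subsection~\ref{sub:letters}), and that this set can be recovered from a residual of the language (Subsection~\ref{sub:language}). There must therefore be many residuals. Bounding the size of an automaton by decoding its input one letter at a time is a known technique; see~\cite{ANTV}.

\subsection{Reaching a Large Set}

\begin{lemma}\label{lem:start}
With probability $1-\nu_k+o(1)$, at most $\log_2n$ states are accessible. With probability $\nu_k+o(1)$, an exploration that has no collisions and sees at most $\ell^{10}$ states finds a set $X=1.w_0$ of unqueried states with $\ell^4\le|X|\le\ell^6$. Every path from state $1$ that it reveals has a label $wa^i$ with $|w|=O(\ln n)$.
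\end{lemma}
\begin{proof}
By (E) we may work with Poisson answers. Querying all letters gives a process with mean $k$, which dies out with probability $1-\nu_k$. This proves the first claim.

Choose $g$ with $\ell^5\le k^g<k\ell^5$ and explore to depth $g$. On survival, whp $\sum_{|w|=g}|1.w|\ge k^g/g$ by (G1). Also, whp $\sum_{|w|=g}|1.w|^2\le k^gg^2$ by (G2) and Markov's inequality. By the Cauchy--Schwarz inequality, at least $k^g/g^4$ of the sets $1.w$ are non-empty.

Explore each of them along $a^{\ell^4}$. By (G2), each independently ends with at least $\ell^4$ states with probability $\Omega(\ell^{-4})$, so whp one of them does. Every layer of the whole exploration has expected size at most $k^g$. Markov's inequality gives the two upper bounds.
\end{proof}

Condition on the second outcome and put $j=|X|$. Let $u$ be a uniformly random word of length $2\ell$, and explore the sets $Z_t=X.u_{\le t}$. Write $Z=Z_{2\ell}$. The following hold whp, by (E), (G2), Doob's maximal inequality and a union bound over positions in $u$.
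\begin{enumerate}
\item[(P1)] The revealed transitions form a tree rooted at $1$, whose set $S$ of states has size at most $2n^{1/4}$.
\item[(P2)] All $Z_t$ have size at most $2j$, and at least $j/(4\ell)$ states of $X$ have a descendant in $Z$.
\item[(P3)] No factor of $u$ of length $\lfloor\lambda/4\rfloor$ is a power of $a$ or occurs twice.
\end{enumerate}
Let $\mathcal L(Y)$ be the language accepted with initial set $Y$.

\begin{lemma}\label{lem:letters}
Let $1\le t\le\ell$ and $Y=\{y: y.u_{>t}\cap Z\ne\emptyset\}$. Whp, uniformly in $t$, more transitions into $Y$ carry the letter $u_t$ than any other letter.
\end{lemma}

\begin{lemma}\label{lem:language}
Let $\widehat Z=\{z:\mathcal L(z)\subseteq\mathcal L(Z_\ell)\}$. Whp $\widehat Z.u_{>\ell}=Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
By Lemmas~\ref{lem:critupper} and~\ref{lem:start}, only the lower bound remains. Suppose we are given the automaton, the language $\mathcal L(Z_\ell)$ and the suffix $u_{>t}$, where $t\le\ell$. We can then guess $Z$ by Lemma~\ref{lem:language}, and guess $u_t$ by Lemma~\ref{lem:letters}. The guess is wrong with probability $o(1)$. By Markov's inequality, whp the automaton is such that the error probability over $u$, averaged over $t$, is $o(1)$.

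Fix such an automaton, and let $N$ be its state complexity. The language $\mathcal L(Z_\ell)$ is a residual of the accepted language, so it takes at most $N$ values. The chain rule for entropy and Fano's inequality give
\[
\ln N\ \ge\ \sum_{t=1}^{\ell}\bigl(\ln k-H(u_t\mid\mathcal L(Z_\ell),u_{>t})\bigr)\ =\ (1-o(1))\,\ell\ln k.\qedhere
\]
\end{proof}

\subsection{Recovering a Letter from the Set}\label{sub:letters}

\begin{proof}[Proof of Lemma~\ref{lem:letters}]
Condition on $u$ and on a tree satisfying (P1) and (P2). Put $Y_{2\ell}=Z$, and let $Y_{i-1}$ be the set of $u_i$-predecessors of $Y_i$, so that $Y=Y_t$. Reveal these sets by queries, and then query the predecessors of $Y$ for every letter.

Consider this exploration with Poisson answers and no collisions. The set $Y_{i-1}$ consists of at most $2j$ parents in the tree and of a Poisson number, with mean $|Y_i|$, of new states. Hence $\E|Y_i|=O(j\ell)$, and the expected number of new states is $O(j\ell^2)=O(\ell^8)$. So (E) applies with error $o(1)$.

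For each letter, the number of transitions into $Y$ that are not in the tree is Poisson with mean $|Y|$. Since $j\ge\ell^4$, we have $\sqrt{j\ell}=o(j/\ell)$, so whp this number is $|Y|+o(j/\ell)$. The tree supplies one more transition for each state of $Y\cap Z_t$, and all of these carry the letter $u_t$. By (P2) there are at least $j/(4\ell)$ of them.
\end{proof}

\subsection{Recovering the Set from the Language}\label{sub:language}

Condition on $u$ and on a tree satisfying (P1)--(P3). A path $y_\ell,\dots,y_{2\ell}$ labelled by $u_{>\ell}$ is \emph{stray} if $y_t\notin Z_t$ for all $t$.

\begin{lemma}\label{lem:stray}
Whp every stray path contains $\lambda$ consecutive states that are distinct and lie outside $S$.
\end{lemma}
\begin{proof}
A stray path cannot follow $\lambda$ consecutive transitions of the tree. Indeed, at least $\lambda/4$ consecutive ones would lie in the part labelled by powers of $a$, or in the part labelled by $u$. By (P3), the first is impossible and the second forces $y_t\in Z_t$ for some $t$.

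Read the last $20\lambda$ steps of the path backwards. Call a step new if its transition is neither in the tree nor used earlier in this reading. Call a new step a collision if it leads into $S$ or to an earlier state of the reading. As in the proof of Lemma~\ref{lem:small}, the new steps split into runs.

We estimate the probability that some path has two collisions. There are $n$ choices for $y_{2\ell}$. Every state has at most one parent in the tree, so there are $\tO(1)$ choices for the first state, first time and length of each of the first two runs. Triples outside the tree are present independently, with probability at most $1/n$ each. So a step to a new state contributes a factor at most $1$, and a collision contributes $O(n^{-3/4})$. The probability is thus $\tO(n^{-1/2})$.

We may therefore assume that the reading consists of four parts, possibly empty: a stretch of tree transitions, a first run, a stretch of steps that are not new, and a second run. If the conclusion fails, each run has at most $\lambda$ steps. So the third part has at least $17\lambda$ steps. It uses only the tree and the first run, and it follows the tree for fewer than $\lambda$ steps at a time. Apart from its last $\lambda$ steps, it must therefore go round the unique cycle closed by the first run, and this cycle has length at most $2\lambda$. This contradicts (P3).
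\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:language}]
Clearly $Z\subseteq\widehat Z.u_{>\ell}$. If the inclusion is strict, some stray path starts in $\widehat Z$. Along this path we have $\mathcal L(y_t)\subseteq\mathcal L(Z_t)$ for all $t$. By Lemma~\ref{lem:stray}, it is enough to exclude this inclusion along every piece of $\lambda$ distinct states outside $S$. The expected number of such pieces is at most $\ell n$. Fix one, condition on its transitions, and count its states as seen.

For each time $t$ of the piece, choose a letter $c\ne u_{t+1}$ (any letter if $t=2\ell$) and make the following attempt.
\begin{enumerate}
\item Query the $c$-successors of $y_t$. Continue with all letters, keeping at most $\lambda$ states per generation, up to generation $8j$. Pick a state of that generation and test whether it is final. Let $v$ be the label of the path leading to it.
\item Explore $Z_t$ along $v$.
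\end{enumerate}
Abandon the attempt at the first collision, or when it has seen $\ell^{13}$ states. Under this rule, the $c$-successors of $y_t$ and of $Z_t$ are still unqueried when the attempt begins. All attempts together see $o(\sqrt n)$ states, so (E) applies to each.

With probability bounded away from zero, the supercritical search in step~1 reaches $\lambda$ states. It then loses this size with probability $e^{-\Omega(\lambda)}$ per generation. So step~1 finds a word $v\in\mathcal L(y_t)$ with probability $\Omega(1)$. Given this, (G2) shows that $Z_t.v=\emptyset$ with probability at least $1-2j\cdot\frac{2}{8j}-o(1)=\frac12-o(1)$. Step~2 sees $O(j^2)=O(\ell^{12})$ states on average, so it is abandoned with probability $o(1)$.

Thus each attempt proves $\mathcal L(y_t)\not\subseteq\mathcal L(Z_t)$ with probability $\Omega(1)$, whatever happened in the earlier ones. The expected number of pieces on which all attempts fail is at most $\ell n\,e^{-\Omega(\lambda)}=o(1)$.
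\end{proof}

\section{Stable Pairs and One Added Transition}\label{sec:added}

We turn to Theorem~\ref{th:added}. In this section $x.w$ refers to the deterministic automaton, without the added transition. Two known facts are needed.
\begin{itemize}
\item Whp there is a unique terminal strongly connected component. Both this component and the set of states accessible from $q_0$ have $(\nu_k+o(1))n$ elements~\cite{Gr,CN}.
\item Whp, whenever one state is accessible from another, it is accessible by a word of length $O(\ln n)$~\cite{ABP}.
\end{itemize}
So with probability $1-\nu_k+o(1)$ the state $p$ is inaccessible, and the state complexity is at most $n$. With probability $\nu_k+o(1)$, the state $p$ can be reached from every state in $O(\ln n)$ steps. We work in the second case, discarding a few events of probability $o(1)$.

A word \emph{carries} a tuple of states if the walks from its entries avoid $p$ and end at distinct states. Such walks are not affected by the added transition. We write $X\to Y$ if some word carries $X$ to $Y$, entry by entry. The \emph{risk} of a tuple is the probability that a uniformly random word of length $\lambda$ fails to carry it. A tuple is \emph{safe} if its risk is at most $1/2$. Permuting or deleting entries preserves safety. Put $J=\lfloor\sqrt n/\ln^{C_2}n\rfloor$ for a large constant $C_2$.

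\begin{lemma}\label{lem:moves}
Whp the tuple $(q_0)$ is safe, and the following moves are possible.
\begin{enumerate}
\item[(a)] \emph{Join.} If $X$ and $Y$ are safe and have at most $J$ entries each, there is a safe tuple $(Y',X')$ with $X\to X'$ and $Y\to Y'$.
\item[(b)] \emph{Merge.} If $X$ is safe and has at most $2J$ entries, any two chosen entries are merged by some word along which all walks from $X$ avoid $p$. The image, with the duplicate deleted, is safe.
\item[(c)] \emph{Split.} If $X$ is safe and has fewer than $J$ entries, some word carries all entries but the first to a tuple $X'$, and sends the first entry exactly to $\{p.a,q\}$ in the nondeterministic automaton. The tuple $(p.a,q,X')$ is safe.
\end{enumerate}
\end{lemma}

Part (b) is our form of stability. Every pair in a safe tuple can be merged, and all remaining pairs keep this property, so the mergers can be chained.

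\begin{proof}[Proof of Theorem~\ref{th:added}]
Joining copies of $(q_0)$ gives a safe $J$-tuple. Given two safe $J$-tuples $X$ and $Y$, join them, and then merge their $i$-th entries for $i=1,\dots,J$ in turn. This gives a safe $J$-tuple $W$ with $X\to W$ and $Y\to W$. The relation $\to$ is transitive and there are finitely many tuples. So there is a safe $Z=(z_1,\dots,z_J)$ such that $X\to Z$ for every safe $J$-tuple $X$.

Taking for $X$ the rearrangements of $Z$, we see that every permutation of $Z$ is induced by a word avoiding $p$. If we merge $z_1$ with $z_2$, join the result with $(q_0)$ and return to $Z$, we get a map of $Z$ into itself of rank $J-1$. Together with the permutations, it generates all maps of $Z$ into itself.

Next we show that all non-empty subsets of $Z$ are states of the subset automaton. Some singleton is, because $q_0$ is carried to an entry of a safe $J$-tuple. Split the first entry of $(z_1,\dots,z_{J-1})$ and return to $Z$. For each $i<J$, this word sends $\{z_1,\dots,z_i\}$ to a subset of $Z$ of size $i+1$. With the permutations, we obtain every non-empty subset.

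It remains to separate these subsets. At least half of the words of length $\lambda$ carry $(z_1,z_2)$. By Lemma~\ref{lem:spread} below, they carry it to at least $n^2/\tO(1)$ different pairs, among which $n/\tO(1)$ are pairwise disjoint. The final states are independent of everything used so far, and $f(1-f)\ge n^{-2/3}$. So whp some word $v$ is accepted from $z_1$ and not from $z_2$.

Now let $Y,Y'\subseteq Z$ and $z\in Y\setminus Y'$. Send $z$ to $z_1$ and the rest of $Z$ to $z_2$, and then apply $v$. This word is accepted from $Y$ and not from $Y'$. Hence the state complexity is at least $2^J-1$.
\end{proof}

\subsection{Three Properties of Random Deterministic Automata}

Here we reveal transitions by following walks. A step is \emph{fresh} if its transition has not been used before, so that its end is uniform in $Q$. A collision is a fresh step that ends at a seen state.

\begin{lemma}\label{lem:fibres}
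Whp, under every word of length at most $3\lambda^5$, every state has $\tO(1)$ preimages.
\end{lemma}
\begin{proof}
Put $m=3\lambda^5$, $s=2m$ and $V=1+s(m+1)$. Fix a word and a state $z$, and let $N$ be the number of preimages of $z$. To bound $\E N^s$, follow the word from $s$ starting states in turn, counting $z$ as seen. At most $V$ states are ever seen. A walk from an unseen state can end at $z$ only after a collision, which has probability at most $mV/n$. Summing over each starting state gives $\E N^s\le(V+mV)^s$. So $\Pr(N\ge k(m+1)V)\le k^{-2m}$, and there are at most $nk^{m+1}$ choices of the word and the state.
\end{proof}

The next proof computes a high moment by running many walks in one environment, a device used by Bordenave, Caputo and Salez~\cite{BCS}.

\begin{lemma}\label{lem:spread}
Whp the following holds for all $d\le4$ and all $x,z\in Q^d$ such that $z$ has distinct entries. A uniformly random word of length $\lambda$ sends $x$ to $z$ with probability $\tO(n^{-d})$.
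\end{lemma}
\begin{proof}
Put $h=\lfloor0.05\log_kn\rfloor$. Call a set of transitions \emph{sparse} if it contains at most $h+1$ walks of length $h$ between any two states. The exploration to depth $h$ from a given state has two collisions with probability $O(n^{-1.8})$. If it has at most one, it reveals a tree with at most one extra transition. A walk from the root is then determined by its end and by how often it uses that transition. So whp the whole automaton is sparse.

Fix $x$ and $z$, and count their entries as seen. Take $\lambda$ independent random words. For each word in turn, run $d$ tokens from $x$ simultaneously. At most $5\lambda^2$ states are seen in total. We claim that, given the past, the probability that the next word sends $x$ to $z$ and the revealed set remains sparse is $\tO(n^{-d})$.

On this event the tokens are always at distinct states. If a token makes a fresh step, its last fresh step is a collision: that step ends either at an entry of $z$, or at a state from which some transition was used earlier. So if all tokens make fresh steps, there are at least $d$ collisions. This has probability $\tO(n^{-d})$.

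It remains to bound the probability that a given token makes no fresh step. Cut the word into windows of length $2h$. Let $H$ be the set of transitions revealed before a window, and assume it is sparse. Each of the following has conditional probability $\tO(n^{-0.05})$:
\begin{itemize}
\item the token uses only transitions of $H$ during the first $h$ steps of the window;
\item there is a collision in the window;
\item some factor of length $h$ occurs twice in the window.
\end{itemize}
Suppose none of them happens. The transitions revealed in the window then form trees hanging from previously seen states, and our token descends at least $h$ levels in one of these trees. If its step to level $h$ were not fresh, another token would have descended the same branch earlier, reading the same $h$ letters. This is excluded, so the token makes a fresh step. There are $\Omega(\ln n)$ windows, so the token avoids fresh steps with probability $n^{-\omega(1)}$. The claim follows.

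Let $P$ be the probability in the statement, viewed as a function of the automaton. We have shown that $\E[P^\lambda\mathbf 1_{\mathrm{sparse}}]\le B^\lambda$ for some $B=\tO(n^{-d})$. So the automaton is sparse and $P>2B$ with probability at most $2^{-\lambda}$. A union bound over $x$ and $z$ completes the proof.
\end{proof}

To merge a pair we separate the roles of the two letters, as in~\cite{Ber,Nic}. The trees of $a$ do the merging, and the independent letter $b$ supplies new attempts.

\begin{lemma}\label{lem:merge}
Whp all but $n^{4/3}$ pairs of states are merged by words of length at most $2\lambda^5$.
\end{lemma}
\begin{proof}
Put $t=\lambda^5$. Whp the mapping $a$ has at most $\lambda$ fixed points and all in-degrees at most $\lambda$. By \eqref{eq:image} and Markov's inequality, whp also $|Q.a^t|\le n/\lambda^4$. Fix such a mapping and a pair of distinct states.

We grow generations of pairwise disjoint images of this pair. Let $U$ be the set of states in the pairs created so far. To process a pair, reveal its image $(x,y)$ under $b$, which is uniform in $Q^2$. By the Cauchy--Schwarz inequality, $x.a^t=y.a^t$ with probability at least $1/|Q.a^t|\ge\lambda^4/n$. If $x,y,x.a,y.a$ are distinct and lie outside $U$, put $(x,y)$ and $(x.a,y.a)$ into the next generation. This condition fails with probability $O(\lambda|U|/n)$. Stop after processing $\lfloor n/\lambda^3\rfloor$ pairs.

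With probability $1-\tO(1/n)$, the generations double until they have at least $\lambda$ pairs. Later the failure probability is $O(\lambda^{-2})$ per pair. So each generation grows by a factor at least $3/2$, except with probability $e^{-\Omega(\lambda)}$. The process thus runs to its end within $O(\ln n)$ generations. The probability that it does so without finding $x.a^t=y.a^t$ is $e^{-\Omega(\lambda)}$.

The expected number of exceptional pairs is therefore $\tO(n)$, and Markov's inequality applies.
\end{proof}

\subsection{Moving a Few States while the Others Survive}

\begin{lemma}\label{lem:bystanders}
Assume the conclusions of Lemmas~\ref{lem:fibres} and~\ref{lem:spread}. Let $X$ be a safe tuple with at most $2J$ entries, of which $d\in\{0,1,2\}$ are called active and the others passive. Let $G\subseteq Q^d$ omit at most $n^{d-1/2}$ tuples. For each $z\in G$, let $v_z$ be a word of length at most $2\lambda^5$, and let $Y_z$ be a tuple of at most $J$ states.

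Then some word $w$ carries $X$ and sends its active part to a tuple $z\in G$ for which the following hold. The word $v_z$ carries the passive part of $X.w$ to a tuple $X'$, and
\[
\operatorname{risk}(Y_z,X')\le\operatorname{risk}(Y_z)+\tfrac14.
\]
\end{lemma}
\begin{proof}
Let $w$ and $w'$ be independent random words of length $\lambda$. Let $\mathcal E$ be the event that $w$ carries $X$ and that the image $z$ of the active part lies in $G$. By Lemma~\ref{lem:spread}, $\Pr(\mathcal E)\ge\frac12-\tO(n^{-1/2})\ge\frac25$.

Apply $v_zw'$ to the passive part of $X.w$. Say that there is an \emph{accident} if one of these walks visits $p$, or ends in $Y_z.w'$, or merges with another one. Fix $z$ and $w'$. By Lemma~\ref{lem:fibres}, $\tO(J)$ states lead to an accident of the first two kinds, and $\tO(n)$ pairs lead to one of the third kind. Apply Lemma~\ref{lem:spread} to the active entries together with one or two passive entries, and sum over $z$:
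\[
\Pr(\mathcal E\text{ and an accident})\le n^d\Bigl(2J\cdot\tO(J)\,n^{-d-1}+4J^2\cdot\tO(n)\,n^{-d-2}\Bigr)=\tO(J^2/n).
\]
The hidden factor does not depend on $C_2$, so this is at most $1/10$ when $C_2$ is large. Hence for some $w\in\mathcal E$ an accident has conditional probability at most $1/4$. This word has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
Let $w'$ be a random word of length $\lambda$. Follow $aw'$ from $p$, and follow $w'$ from $q$ and from $q_0$. With probability $1-\tO(1/n)$, all visited states are distinct. By Markov's inequality, whp both $(q_0)$ and $(p.a,q)$ have risk at most $1/4$.

(a) Apply Lemma~\ref{lem:bystanders} to $Y$, with $d=0$ and with $v_z$ and $Y_z$ empty. This gives $Y\to Y'$, where $Y'$ has risk at most $1/4$. Apply the lemma again to $X$, with $d=0$, $v_z$ empty and $Y_z=Y'$.

(b) For each pair $z$ that is merged by a word of length at most $2\lambda^5$, fix such a word $v_z$, without reference to $p$. Let $Y_z$ be the merged state. Put $z$ into $G$ if both walks along $v_z$ avoid $p$ and $Y_z$ has risk at most $1/4$. The state $p$ is uniform and independent of the automaton, so each such pair fails this test with probability $\tO(1/n)$. By Markov's inequality and Lemma~\ref{lem:merge}, whp $G$ omits at most $n^{3/2}$ pairs. Apply Lemma~\ref{lem:bystanders} with $d=2$.

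(c) Apply Lemma~\ref{lem:bystanders} with $d=1$, $G=Q$ and $Y_z=(p.a,q)$. Let $v_z$ be a shortest word leading from $z$ to $p$, followed by $a$. The active walk uses a transition out of $p$ only at its last step, so its nondeterministic image is exactly $\{p.a,q\}$.
\end{proof}

\section{Conclusions}

Theorem~\ref{th:main} shows that $r=1$ is the only constant density at which determinizing $\N(n,r)$ is super-polynomial with non-vanishing probability. The exponent that our proof gives in part (a) grows without bound as $r$ approaches $1$, so there is no conflict with a peak at a somewhat larger density in experiments on small automata. Theorem~\ref{th:added} shows that, up to an event of probability $o(1)$, inaccessibility of the added transition is the only obstacle to a blow-up in the second model.

We have not determined the exponent at $r=1$, and we did not try to optimize the values $1/40$ and $4/5$. Heuristically, the paths labelled by a word of length $m$ pass through about $n/m^2$ states at time $m/2$. This suggests about $k^m2^{n/m^2}$ subsets, for the best choice of $m$. We therefore conjecture that the true size is $\exp(n^{1/3+o(1)})$. It also remains to find the optimal exponent in part (a), and to decide whether the expected size is polynomial for $r\ne1$.

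\end{document}
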